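\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Pinched curvature operator without Ricci flow]
{Compactness of manifolds with pinched curvature operator, without Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Wu proved that a complete manifold of dimension at least three, with
bounded curvature operator satisfying $R\ge\delta R_{\I}>0$, is compact. This
note derives their theorem from comparison geometry, a Morse inequality for
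geodesics and integration by parts. The metric is never deformed, and the
bound on the curvature is not needed.
\end{abstract}

\maketitle

\section{Introduction}

For a connected Riemannian manifold $(M^n,g)$ we write $R$ for the curvature
operator, $S$ for the scalar curvature and $\I$ for the identity of
$\wedge^2TM$. The scalar part of $R$ is $R_{\I}=\frac{S}{n(n-1)}\I$. In an
orthonormal frame $R_{ijij}$ is a sectional curvature, and
$(\nabla_i\nabla_k-\nabla_k\nabla_i)X_l=R_{iklm}X_m$. The Einstein tensor
$G=\frac12Sg-\Ric$ satisfies
\[
\dv G=0,\qquad G(e_1,e_1)=\sum_{1<i<j}R_{ijij}.
\]

In \cite{NW}, compactness was deduced from the pinching $R\ge\delta R_{\I}>0$
by Ricci flow. That proof relies on Shi's existence theorem, the invariant
cones and pinching sets of B\"ohm and Wilking \cite{BW}, Hamilton's
singularity analysis (with the compactness theorem and Harnack inequality
behind it), and nonexistence theorems for pinched solitons. The purpose of
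this note is to dispense with all of this theory. On a noncompact manifold, a
count of geodesics bounds the average of $S$ at distance $t$ from below by
$ct^{-2}$. Pinching bounds it from above by $Ct^{-2}$. We then show that the
two bounds are incompatible with $\dv G=0$.

Beyond textbook comparison geometry, Morse theory and linear analysis, we quote
only the smoothing of convex functions \cite{GW} and the existence of the
asymptotic cone \cite{K,GK}. Neither involves pinching.

\section{A gap theorem}

In this section $M$ is complete and noncompact with positive sectional
curvature. The letters $c,C$ stand for positive constants which, unless we say
otherwise, depend only on $M$. The first lemma is essentially known
\cite{GW,K}; we include the argument.

\begin{lemma}\label{convex}
There are a point $p$ and a smooth function $b$ with $\nabla^2b>0$ and
$|\nabla b|\le1$ such that, for $r=d(p,\cdot)$, we have $0\le b\le r$ and
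\begin{equation}\label{asym}
b/r\to1,\qquad |\nabla b-\nabla r|\to0\qquad\text{uniformly as }r\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Fix $o\in M$. For a ray $\xi$ from $o$ let
$b_\xi=\lim_{T\to\infty}(T-d(\cdot,\xi(T)))$. If $\eta$ is a ray from $x$
asymptotic to $\xi$, then $h=b_\xi(x)+T-d(\cdot,\eta(T))$ supports $b_\xi$
from below at $x$. For large $T$, the second variation formula gives
$\nabla^2h\ge\kappa(g-dh\otimes dh)$ at $x$, where $\kappa>0$ depends only on
the least sectional curvature on $B(x,1)$. So the functions
$\log(1+e^{b_\xi})$ have, locally, a common positive lower Hessian bound in
the support sense, and so does their supremum $b_0$. By Greene and Wu
\cite{GW}, a function which is strictly convex in this sense is a uniform
limit of smooth functions with positive definite Hessian. Let $b$ be one of
them, with $|b-b_0|\le1$.

We have $b\le d(o,\cdot)+C$, so convexity along geodesics forces
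$|\nabla b|\le1$. If $x_j\to\infty$, segments from $o$ to $x_j$ subconverge to
a ray $\xi$, making angles $\alpha_j\to0$ with it. Toponogov's theorem gives
$b_\xi(x_j)\ge d(o,x_j)\cos\alpha_j$. Hence $b/d(o,\cdot)\to1$. Let $p$ be the
minimum point of $b$ and normalize $b(p)=0$. By convexity
$\la\nabla b,\nabla r\ra\ge b/r$, which gives the second limit.
\end{proof}

Let $V(t)=\vol B(p,t)$. Results of the following type are due to Ni \cite{N}
for K\"ahler manifolds, and to Chan and Lee \cite{CL}, by Ricci flow, for
nonnegative complex sectional curvature. Our proof integrates a Morse
inequality, in the spirit of Chern and Lashof.

\begin{proposition}\label{gap}
For all large $t$, $\int_{B(p,t)}S\ge c\,t^{-2}V(t)$.
\end{proposition}

\begin{proof}
Let $\Phi_s$ be the flow of $-\nabla b$. Since $\nabla^2b>0$, we have
$\|d\Phi_s\|\le1$, and $\Phi_s\to p$ in $C^1$ on compact sets as
$s\to\infty$. The trajectory of $x$ has length at most $C(1+b(x))$, because
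$|\nabla b|\ge c$ on $\{b\ge1\}$ and the speed decays exponentially on
$\{b\le1\}$.

Let $t\ge1$, $x\in B(p,t)$, and let $\gamma$ be a geodesic of length at most
$t$ from $x$ to $y$. Deform it through the paths which follow the trajectory
from $x$ to $\Phi_s(x)$, then $\Phi_s\circ\gamma$, then the trajectory from
$\Phi_s(y)$ back to $y$. These can be parametrized on $[0,1]$ with speed at
most $C_0t$, where $C_0\ge1$, and the middle piece converges to $p$. Thus all
such $\gamma$ lie in one component of the space of paths from $x$ to $y$ with
energy at most $(C_0t)^2$. If $y$ is a regular value of $\exp_x$, this space
has the homotopy type of a finite complex with one $k$-cell for each of its
geodesics of index $k$ \cite[Theorem 16.3]{M}. A connected graph with $N$
vertices has at least $N-1$ edges. Therefore, among geodesics from $x$ to $y$,
\[
\#\{\text{index }0,\ \text{length}\le t\}
-\#\{\text{index }1,\ \text{length}\le C_0t\}\le \mathbf 1_{\{d(x,y)\le t\}}.
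\]
Let $J(\xi)$ be the Jacobian of $\exp_x$ at $\xi$. Integrating in $y$, we get
from Sard's theorem and the area formula that
\begin{equation}\label{morse}
\int_{|\xi|\le t,\ \text{index }0}|J|\,d\xi-
\int_{|\xi|\le C_0t,\ \text{index }1}|J|\,d\xi\le\vol B(x,t).
\end{equation}

We estimate $J$ by the Gelfand--Yaglom formula, whose proof we recall. In a
parallel frame along $\gamma(s)=\exp_x(s\xi)$, write the Jacobi equation as
$U''+KU=0$, with $K\ge0$. Then $J=\det U(1)$, where $U(0)=0$ and $U'(0)=\id$.
The inverse $\Gamma$ of $-d^2/ds^2$ on $[0,1]$, with Dirichlet conditions, is
of trace class and has kernel $s(1-\sigma)-(s-\sigma)_+$. Hence
\[
(1-\Gamma K)f=(1+D)f-s\int_0^1(1-\sigma)Kf\,d\sigma,\qquad
Df=\int_0^s(s-\sigma)Kf\,d\sigma .
\]
The Volterra operator $D$ satisfies $\det(1+D)=1$ and $(1+D)U=s\id$, and the
remaining term has rank at most $n$. So
\[
\det(1-\Gamma K)=\det\Big(\id-\int_0^1(1-\sigma)KU\,d\sigma\Big)=\det U(1).
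\]
In other words $J=\prod(1-\mu_j)$, where $\mu_1\ge\mu_2\ge\dots\ge0$ are the
eigenvalues of $\Gamma^{1/2}K\Gamma^{1/2}$. The index of $\gamma$ is the
number of $\mu_j>1$, and
\[
\theta(\xi):=\sum\mu_j=\int_0^1s(1-s)\Ric(\gamma',\gamma')\,ds
\le|\xi|^2\int_0^1S(\gamma(s))\,ds .
\]
If the index is zero, then $J\ge1-\theta$. If it is positive, then
$0\ge1-\theta$. If it is one, then $|J|\le\mu_1\le\theta$. With $\omega_n$ the
volume of the Euclidean unit ball, \eqref{morse} now gives
\[
\omega_nt^n-\vol B(x,t)\le2\int_{|\xi|\le C_0t}\theta\,d\xi .
\]

Average this over $x\in B(p,\e t)$, where $0<\e<1$. Since the geodesic flow
preserves $|\xi|$ and the Liouville measure $dx\,d\xi$,
\[
\omega_nt^n-V((1+\e)t)\le\frac{Ct^{n+2}}{V(\e t)}\int_{B(p,(C_0+1)t)}S .
\]
As $M$ is not flat, $\lim V(t)/t^n<\omega_n$ by Bishop--Gromov. So for a fixed
small $\e$ the left side is at least $ct^n$ when $t$ is large. Since also
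$V(\e t)\ge cV((C_0+1)t)$, the proposition follows.
\end{proof}

\section{Manifolds with pinched curvature operator}

Hamilton \cite{H} showed that a complete strictly convex Euclidean
hypersurface with pinched second fundamental form is compact. Chen and Zhu
\cite{CZ} found an intrinsic version under a strong pinching hypothesis, and
Ni and Wu \cite[Theorem 3.1]{NW} obtained the theorem below for bounded
curvature. Brendle and Schoen \cite[Theorem 7.4]{BS} then weakened the
pinching, and Lee and Topping \cite{LT} removed the curvature bound. Deruelle,
Lee, Schulze, Simon and Topping \cite{DLSST} recently treated all PIC1 pinched
manifolds. Each of these intrinsic results is proved by Ricci flow. In
dimension three there are other proofs under a volume growth assumption; see
for example \cite{HK}.

\begin{theorem}\label{main}
Let $(M^n,g)$ be complete, with $n\ge3$. If $R\ge\delta R_{\I}>0$ for a
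constant $\delta>0$, then $M$ is compact.
\end{theorem}

For the rest of this section we suppose that $M$ satisfies the hypotheses and
is noncompact. After renaming $\delta$ we have $R\ge\delta S\I$. Hence
$|R|\le CS$ and, as $n\ge3$,
\begin{equation}\label{pinch}
\Ric\ge\delta Sg,\qquad \delta Sg\le G\le(\tfrac12-\delta)Sg .
\end{equation}
Take $b,p,r$ from Lemma \ref{convex}, and put
\[
u=\tfrac12r^2,\qquad A_t=\{t\le b\le2t\}.
\]
By Hessian comparison, $\nabla^2u\le g$ as distributions. For large $t$ the
set $A_t$ lies in $B(p,3t)$ and contains a ball of radius $t/2$, so its volume
is comparable to $V(t)$.

Our first estimates come from pairing positive tensors with $\nabla^2b$ and
$\nabla^2u$. This is a familiar device; compare \cite{DLW,T}. The upper bounds
are related to Petrunin's estimate \cite{P}. The $L^2$ bound uses a tensor of
Lovelock type \cite{L} and the classical expansion of the Gauss--Bonnet
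integrand in eigenforms \cite{BK}.

\begin{lemma}\label{integral}
For all large $t$ and all $\Lambda\ge1$,
\begin{equation}\label{L1}
\int_{A_{\Lambda t}}S\ge c\Lambda t^{-2}V(t),\qquad
\int_{A_t}S\le Ct^{-2}V(t).
\end{equation}
If $n\ge4$, then also
\begin{equation}\label{L2}
\int_{A_t}S^2\le Ct^{-4}V(t).
\end{equation}
\end{lemma}

\begin{proof}
Since $\dv G=0$,
\[
m(t):=\int_{b=t}\frac{G(\nabla b,\nabla b)}{|\nabla b|}
=\int_{b\le t}\la G,\nabla^2b\ra .
\]
So $m$ is positive and increasing. By \eqref{pinch} and the coarea formula it
is comparable to $\frac{d}{dt}\int_{b\le t}S$ for large $t$. Thus
$\int_{A_{\Lambda t}}S\ge c\Lambda t\,m(t)\ge c\Lambda\int_{b\le t}S$, and
Proposition \ref{gap} gives the lower bound.

Let $T\ge0$ be a symmetric tensor with $\dv T=-Z(\cdot,\nabla b)$, and let
$0\le\phi\in C_c^\infty(0,\infty)$. Testing $\nabla^2u\le g$ against
$\phi(b)T$ yields
\begin{equation}\label{test}
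\int\phi(b)Z(\nabla u,\nabla b)\le
\int\big(\phi(b)\tr T+\phi'(b)T(\nabla b,\nabla u)\big).
\end{equation}
Choose $\phi=1$ on $[t,2t]$, supported in $[t/2,3t]$, with $|\phi'|\le C/t$.
For $T=(\Delta b)g-\nabla^2b$ we have $Z=\Ric$. By \eqref{asym},
\eqref{pinch} and one more integration by parts against a cutoff,
\[
ct\int_{A_t}S\le\int_{b\le3t}\Delta b\le Ct^{-1}V(t).
\]

For $n\ge4$ we use the generalized Kronecker symbol to define
\[
T_{ij}=\tfrac14\delta^{ik\alpha\beta}_{jl\mu\nu}\,
\nabla_k\nabla_lb\,R_{\alpha\beta\mu\nu},\qquad
Z_{jm}=\tfrac18\delta^{ik\alpha\beta}_{jl\mu\nu}R_{ikml}R_{\alpha\beta\mu\nu}.
\]
The Ricci identity and the second Bianchi identity give
$\dv T=-Z(\cdot,\nabla b)$. Given a unit vector $e_1$, diagonalize $\nabla^2b$
on $e_1^\perp$. Then
\[
T_{11}=\sum_{k>1}\nabla_k\nabla_kb
\sum_{\substack{\alpha<\beta\\ \alpha,\beta\notin\{1,k\}}}
R_{\alpha\beta\alpha\beta},
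\]
so $0\le T\le(S\Delta b)g$. Next write
$R=\sum\lambda_A\,\omega_A\otimes\omega_A$ with orthonormal two-forms
$\omega_A$. If $\iota$ denotes contraction with $e_1$, then
\[
Z_{11}=\sum_{A,B}\lambda_A\lambda_B
\la\iota(\omega_A\wedge\omega_B),(\iota\omega_A)\wedge\omega_B\ra
=\frac12\sum_{A,B}\lambda_A\lambda_B|\iota(\omega_A\wedge\omega_B)|^2 .
\]
The sum $\sum|\iota(\omega_A\wedge\omega_B)|^2$ does not depend on the
orthonormal basis, and is positive as $n\ge4$. Since $\lambda_A\ge\delta S$,
we get $Z_{11}\ge cS^2$, while $|Z|\le CS^2$. Now \eqref{test} and
\eqref{asym} give
\[
ct\int_{A_t}S^2\le\int_{b\le3t}S\Delta b\le Cm(3t)
\le\frac Ct\int_{A_{3t}}S\le Ct^{-3}V(t).\qedhere
\]
\end{proof}

From now on we work at scale $t$. That is, we replace $g,b,r$ by
$t^{-2}g,b/t,r/t$, and normalize the Riemannian measure, written $|\cdot|$, by
$|B(p,1)|=1$. Limits and $o(1)$ refer to $t\to\infty$. Fix any $L>1$. On
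$\{b\le L\}$ the total measure and $\int\Delta b$ stay bounded, while $b-r$
and $b\nabla b-\nabla u$ tend to zero uniformly. On $\{1/2\le b\le L\}$ we
have $|\nabla b|\to1$, and for $n\ge4$ the function $S$ is bounded in $L^2$.
The estimates \eqref{L1} become
\begin{equation}\label{two}
c\Lambda\le\int_{A_\Lambda}S\le C\Lambda^{-2}|A_\Lambda|\qquad(\Lambda\ge1).
\end{equation}

The lower bound forces $M$ to look like a half-line from far away.

\begin{lemma}\label{thin}
If $n\ge4$, then $\diam\{b=\tau\}\to0$ uniformly for $1\le\tau\le L$, where
distances are measured in $M$.
\end{lemma}

\begin{proof}
By scaling it suffices to treat $\tau=1$. Suppose that, along a sequence of
scales, there are $y,y'\in\{b=1\}$ with $d(y,y')$ bounded away from zero. We
show that $S\to0$ in measure on $A_1$. With the $L^2$ bound this gives
$\int_{A_1}S\to0$, contrary to \eqref{two}.

Let $B$ be one of the balls $B(y,5)$, $B(y',5)$, $B(p,3)$, and let
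$\sigma_x:[0,1]\to M$ be the segment from its center to $x$. Bishop's
comparison gives $\int_Bf\ge s^n\int_Bf(\sigma_x(s))\,dx$ for $f\ge0$.
Consequently functions $F\ge0$ tend to zero in measure on $B$, provided that
\begin{equation}\label{crit}
\int_{1/2}^{1-\e}F(\sigma_x(s))\,ds\to0
\quad\text{in measure on $B$, for each small $\e>0$.}
\end{equation}
Indeed, taking $f=e^{-F}$ and averaging over $s\in[1-2\e,1-\e]$, we find
$\int_Be^{-F}\ge(1-2\e)^n|B|-o(1)$.

For almost every $x$, let $Y\in T_xM$ be the shortest vector with $\exp_xY=y$,
and put $F_y=|Y|^2-\nabla^2u(Y,Y)\ge0$. Define $Y'$ and $F_{y'}$ likewise. On
a segment $\sigma_x$ from $y$, the function
$h(s)=u(\sigma_x(s))-\frac12|\sigma_x'|^2s^2$ is concave, and
$F_y(\sigma_x(s))=-s^2h''(s)$ for almost every $(x,s)$. The rescalings of a
complete noncompact manifold of nonnegative sectional curvature converge, in
the pointed Gromov--Hausdorff sense, to a metric cone based at its vertex
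\cite{K,GK}. On any segment of a cone, the function corresponding to $h$ is
affine. So $h$ is within $o(1)$ of an affine function, uniformly in
$x\in B(y,5)$, and concavity yields \eqref{crit} for $F_y$. Hence
$F_y+F_{y'}\to0$ in measure on $B(p,3)$.

Now let $x\in B(p,3)$ with $b(x)\ge1$, and let $\sigma_x$ start at $p$. Apply
the index inequality to $s$ times the parallel translate of $Y$ along
$\sigma_x$. By pinching,
\begin{equation}\label{index}
F_y(x)\ge\delta\,r(x)^2\,|Y^\perp|^2\int_0^1s^2S(\sigma_x(s))\,ds,
\end{equation}
where $Y^\perp$ is the component of $Y$ orthogonal to $\nabla r$.

We claim that $|Y^\perp|+|Y'^\perp|$ is bounded away from zero at these
points. Otherwise both terms tend to zero along a sequence. Write
$Y=-\lambda\nabla r+o(1)$ and $r=r(x)$. Convexity of $b$ and Toponogov's
theorem give, respectively,
\[
1\ge b(x)+\la\nabla b,Y\ra=r-\lambda+o(1),\qquad
1\le r(y)\le|r-\lambda|+o(1).
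\]
So along a subsequence either $r-\lambda\to1$, or
$d(x,y)\ge r(x)+r(y)-o(1)$. In the second case the comparison angle at $p$
tends to $\pi$. By monotonicity of comparison angles, the segments from $p$ to
$x$ and to $y$ then subconverge in the original metric to a line, which
positive curvature forbids. Thus $Y=(1-r)\nabla r+o(1)$, and the same holds
for $Y'$. By Toponogov's theorem $d(y,y')\le|Y-Y'|\to0$. This contradiction
proves the claim.

The claim and \eqref{index}, for $y$ and $y'$, give \eqref{crit} on $B(p,3)$
for $F=S\mathbf 1_{\{b\ge1\}}$; where $b(x)<1$, the integral vanishes by
convexity of $b$. Hence $S\to0$ in measure on $A_1$.
\end{proof}

We can therefore smooth $u$ so that its Laplacian is nearly a function of $b$.

\begin{lemma}\label{smooth}
If $n\ge4$, there are $C^2$ functions $w$, one for each large $t$, with the
following properties on $\{1\le b\le L\}$.
\begin{enumerate}
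\item $|\Delta w|\le n$, and the oscillation of $\Delta w$ on the level sets
of $b$ tends to zero uniformly.
\item $\nabla w-b\nabla b\to0$ in $L^2$.
\item $\nabla^2w=H+N$, where $0\le H\le g$ and $N\to0$ in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof constants may depend on $L$. The function $v=\frac12b^2$ is
convex, and $v\le u$. Choose $\e=\e(t)\to0$ so slowly that
$|u-v|+|\nabla(u-v)|\le\e$ on $\{b\le2L\}$, and $\diam\{b=\tau\}\le\e^2$ for
$1\le\tau\le L$. With $P_s$ the heat semigroup, let
\[
w=\int_0^\infty e^{-s}P_{\e s}u\,ds,\qquad\text{so that}\quad w-\e\Delta w=u .
\]
Since $u$ is locally Lipschitz, $w\in W^{3,q}_{loc}$ for all $q<\infty$. As
$\Delta v\ge0$, $\Delta u\le n$ and $\Ric\ge0$, the maximum principle and the
Bakry--\'Emery gradient estimate give
\[
v\le P_su\le u+ns,\qquad|\nabla P_su|^2\le P_s|\nabla u|^2=2P_su .
\]
On the convex set $\{b\le2L\}$ we thus have $|w-u|\le n\e$ and
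$|\nabla w|\le C$. The equation gives $|\Delta w|\le n$ and
$|\nabla\Delta w|\le C/\e$, which proves (1).

Let $\chi$ be a fixed cutoff function of $b$, equal to one on $[1,L]$ and
supported in $[1/2,2L]$. Then (2) follows from
\[
\int\chi^2|\nabla(w-v)|^2=-\int(w-v)\dv\big(\chi^2\nabla(w-v)\big)\le C\e .
\]

Put $Q=\nabla^2w$. Since $\nabla w$ and $\Delta w$ are bounded and $\Ric\ge0$,
the integrated Bochner formula bounds $Q$ in $L^2$ on the support of $\chi$,
which we take to lie in $\{b\le 3L/2\}$. Let $H$ be the nearest point to $Q$
in the convex set $\{0\le H\le g\}$. Then $N=Q-H=N_+-N_-$ is obtained by
applying the nondecreasing function $f(q)=(q-1)_+-q_-$ to the eigenvalues
$q_i$ of $Q$, and
\begin{gather*}
|N|^2=\la N,Q\ra-\tr N_+,\\
\la\nabla N,\nabla Q\ra\ge|\nabla N|^2,\qquad
\la N,\nabla_kQ\ra=\la N,\nabla_kN\ra .
\end{gather*}
The last two relations hold for the projection onto any closed convex set.
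Test $Q=\nabla^2u+\e\nabla^2\Delta w$ against $\chi^2N$. Use $\nabla^2u\le g$
for $N_+$, and $\nabla^2u\ge\nabla^2(u-v)$ for $N_-$. This gives
\begin{equation}\label{energy}
\int\chi^2|N|^2\le\e\int\la\chi^2N,\nabla^2\Delta w\ra
+C\e\int|\nabla(\chi^2N)|,
\end{equation}
where the first integral on the right is understood weakly. Commuting
derivatives,
\[
\nabla_i\nabla_j\Delta w=\Delta Q_{ij}+(R_{ikjm}Q_{km}-\Ric_{im}Q_{jm})
+\nabla_k(R_{ikjm}\nabla_mw)-\nabla_i(\Ric_{jm}\nabla_mw).
\]
As in the formulas of Berger and Simons, the second term has a sign: its inner
product with $N$ is
\[
-\sum_{i<k}R_{ikik}\,(f(q_i)-f(q_k))(q_i-q_k)\le0 .
\]
Integrate the other three terms by parts once. Then \eqref{energy} becomes
\begin{align*}
\int\chi^2|N|^2&\le\e\int\Big(-\chi^2|\nabla N|^2
+2\chi|\nabla\chi||N||\nabla N|+C(1+S)|\nabla(\chi^2N)|\Big)\\
&\le C\e\int_{\operatorname{supp}\chi}(1+S^2+|Q|^2)\le C\e .\qedhere
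\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $n=3$. By \eqref{two}, $|A_\Lambda|\ge c\Lambda^3$ for all
$\Lambda\ge1$. So $M$ has Euclidean volume growth, and
$|\{b\le\tau\}|\to\tau^3$. Apply \eqref{test} with $T=(\Delta b)g-\nabla^2b$
and a fixed $\phi$, equal to one on $[1,2]$ and supported in $[1/2,3]$. With
$\psi(\tau)=2\phi+\tau\phi'$ we obtain
\begin{align*}
c\int_{A_1}S&\le\int\psi(b)\Delta b
-\int b\phi'(b)\nabla^2b(\nabla b,\nabla b)+o(1)\\
&=-\int\psi'(b)|\nabla b|^2
+\frac12\int(|\nabla b|^2-1)\dv\big(b\phi'(b)\nabla b\big)+o(1).
\end{align*}
The right side tends to $-3\int\psi'\tau^2\,d\tau=6\int(\tau^2\phi)'\,d\tau=0$.
This contradicts \eqref{two}.

Now let $n\ge4$. Fix $\Lambda\ge2$ and take $w$ from Lemma \ref{smooth} with
$L=2\Lambda$. Below, $c$ and $C$ are independent of $\Lambda$, and $t$ is large
depending on $\Lambda$. For $1\le\tau\le2\Lambda$ put
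\[
\beta(\tau)=\Big(\min_{b=\tau}\Delta w-2\Big)_+,\qquad
E(\tau)=\exp\int_1^\tau\beta(s)\frac{ds}s .
\]
Then $E$ is nondecreasing, $E(1)=1$ and $E(2\tau)\le2^nE(\tau)$. Let $\zeta$
rise linearly from $0$ to $1$ on $[1,2]$, equal $1$ on $[2,\Lambda]$, fall
linearly to $0$ on $[\Lambda,2\Lambda]$, and vanish elsewhere. We regard
$\beta,E,\zeta$ as functions of $b$, and apply the divergence theorem twice.

The first application bounds the volume. Since $\Delta w\le2+\beta+o(1)$,
\[
0=\int\dv\Big(\frac{\zeta\,\nabla w}{b^2E}\Big)
=\int\frac{\zeta(\Delta w-2-\beta)+b\zeta'}{b^2E}+o(1)
\le\int\frac{\zeta'}{bE}+o(1).
\]
The last integrand is supported on $A_1\cup A_\Lambda$, and $|A_1|\le C$. Hence
\begin{equation}\label{volume}
\Lambda^{-2}|A_\Lambda|\le CE(\Lambda).
\end{equation}

The second shows that the curvature integral grows faster. As $0\le H\le g$,
we have both $\la G,H\ra\ge0$ and $\la G,H\ra\ge\frac12S\tr H-S$. Together
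with \eqref{pinch} and $(1+\delta)(\frac12-\delta)\le\frac12$, this gives
\[
\la G,\nabla^2w\ra\ge\tfrac12S\beta-CS|N|
\ge(1+\delta)\beta\,G(\nabla b,\nabla b)-CS|N| .
\]
Because $S$ is bounded in $L^2$, the integrals of $S|N|$ and
$S|\nabla w-b\nabla b|$ tend to zero. Using $\dv G=0$ we find
\[
0=\int\dv\Big(\frac{\zeta\,G(\nabla w)}{E^{1+\delta}}\Big)
\ge\int\frac{b\zeta'\,G(\nabla b,\nabla b)}{E^{1+\delta}}-o(1).
\]
By \eqref{pinch} and \eqref{two}, the part of the last integral over $A_1$ is
at least $c$. The part over $A_\Lambda$ is at least
$-E(\Lambda)^{-1-\delta}\int_{A_\Lambda}S$. Combining this with \eqref{two}
and \eqref{volume},
\[
cE(\Lambda)^{1+\delta}\le\int_{A_\Lambda}S\le CE(\Lambda).
\]
So $E(\Lambda)\le C$, and then $\int_{A_\Lambda}S\le C$. For large $\Lambda$
this contradicts the lower bound $c\Lambda$ in \eqref{two}.
\end{proof}

\section{Discussions}

The curvature operator, as opposed to the sectional curvature, entered only
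through the inequality $Z_{11}\ge cS^2$ in the proof of \eqref{L2}. So any
proof of \eqref{L2} under the weaker hypothesis $\sec\ge\delta S>0$ would
extend Theorem \ref{main} to that case. We leave this question open. The
method also depends on convex functions and Toponogov's theorem, and it does
not recover the PIC1 theorem of \cite{DLSST}.

\end{document}
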